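\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Wavelet Projections, Riesz Transforms and the Poisson Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the interpolatory estimates of P.~F.~X. M\"uller and
S. M\"uller for directional wavelet projections, with the constant $p^2/(p-1)$
and the Lipschitz endpoint. It rests on one bilinear inequality for Poisson
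integrals. The original proof uses a H\"older estimate for the primitives of
the wavelets that does not follow from the stated hypotheses. We prove the
theorem whenever this estimate holds, and without it when the decay and
H\"older exponents satisfy $n\delta>\alpha$. For $n\ge2$ and $n\delta<\alpha$
the theorem as originally stated is false.
\end{abstract}

\section{Introduction}

Our subject is an inequality of P.~F.~X. M\"uller and S. M\"uller \cite{MM}
that controls a directional wavelet projection by a single Riesz transform.
All references to \cite{MM} are to its arXiv version.

We write $R_i$ for the Fourier multiplier on $\bR^n$ with symbol
$-\sqrt{-1}\,\xi_i/|\xi|$, and $\|R_i\|_p$ for its norm on $L^p$. The dyadic
cubes form the collection $\cS$. A cube $Q$ has center $x_Q$ and side length
$s(Q)$. Put $\cA=\{0,1\}^n\setminus\{0\}$, and let $\bE_if$ be the integral of
$f$ in the $i$-th variable from $-\infty$ to $x_i$.

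\subsubsection*{Admissible wavelet systems.}
Fix $0<\alpha\le1$ and $\delta>0$, and abbreviate
$D_Q(x)=(1+\dist(x,Q)/s(Q))^{-n(1+\delta)}$. Following \cite{MM}, we call
$\{\vp_Q^{(\ve)}:Q\in\cS,\ \ve\in\cA\}$ admissible if the functions
$|Q|^{-1/2}\vp_Q^{(\ve)}$ form an orthonormal basis of $L^2(\bR^n)$ and
\begin{subequations}\label{adm}
\begin{align}
|\vp_Q^{(\ve)}(x)|&\le C D_Q(x),\label{adm1}\\
|\vp_Q^{(\ve)}(x)-\vp_Q^{(\ve)}(y)|&\le C s(Q)^{-\alpha}|x-y|^\alpha D_Q(x)
 &&\text{if } |x-y|\le s(Q),\label{adm2}\\
|\bE_i\vp_Q^{(\ve)}(x)|&\le C s(Q)D_Q(x) &&\text{if }\ve_i=1.\label{adm3}
\end{align}
\end{subequations}

\subsubsection*{Directional wavelet projections.}
The projection in the direction $\ve$ is
$$W^{(\ve)}u=\sum_{Q\in\cS}\la u,\vp_Q^{(\ve)}\ra\,\vp_Q^{(\ve)}|Q|^{-1}.$$

\paragraph{Review of \cite{Mu,LMM,MM}.}
Estimates of Haar projections by Riesz transforms originate in S. M\"uller's
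work on rank-one convexity \cite{Mu}. Their sharp $L^p$ form is due to Lee,
M\"uller and M\"uller \cite{LMM}, and the UMD-valued version to Lechner
\cite{Le}. For admissible wavelets, $1<p<\infty$, $\ve_{i_0}=1$ and
$R=R_{i_0}$, Theorem 2.1 of \cite{MM} asserts that
\begin{equation}\label{main1}
\|W^{(\ve)}u\|_p\le C\left(\|R\|_p^{-\alpha}\|u\|_p^{1-\alpha}\|Ru\|_p^\alpha
+\frac{\|R\|_p^{1-\alpha}\|u\|_p^{1-\alpha}\|Ru\|_p^\alpha-\|Ru\|_p}
{2^{1-\alpha}-1}\right)
\end{equation}
if $\alpha<1$, and that
\begin{equation}\label{main2}
\|W^{(\ve)}u\|_p\le C\left(\|R\|_p^{-1}
+\log\frac{\|R\|_p\|u\|_p}{\|Ru\|_p}\right)\|Ru\|_p
\end{equation}
if $\alpha=1$. In both cases $C=C(\alpha,\delta)\,p^2/(p-1)$.

The proof in \cite{MM} is the only one we know. It splits $W^{(\ve)}$ into
Littlewood--Paley pieces and expands each piece in a second, compactly
supported wavelet basis. The resulting blocks are estimated by Semenov's
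rearrangement theorem and by a rearrangement theorem from \cite{LMM}. The proof
of \cite[Lemma 3.4]{MM} also uses that $e_Q=\bE_{i_0}\vp_Q^{(\ve)}$ satisfies
\begin{equation}\label{H}
|e_Q(x)-e_Q(y)|\le Cs(Q)^{1-\alpha}|x-y|^\alpha D_Q(x),\qquad |x-y|\le s(Q).
\tag{H}
\end{equation}
There \eqref{H} is presented as a consequence of \eqref{adm}. For $n=1$ this is
correct. For $n\ge2$, however, integrating \eqref{adm2} along a line loses one
power of decay.

\paragraph{The present paper} proves \eqref{main1} and \eqref{main2}, with the
stated dependence on $p$, in two situations:
\begin{enumerate}
\item under \eqref{adm} and \eqref{H}, for all $\alpha$ and $\delta$, which is
the setting in which the argument of \cite{MM} operates;
\item under \eqref{adm} alone, if $n\delta>\alpha$.
\end{enumerate}
We do not prove the statement of \cite{MM} for all exponents under \eqref{adm}
alone, because it is false when $n\ge2$ and $n\delta<\alpha$. The only case we
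leave undecided is $n\ge2$, $n\delta=\alpha$ without \eqref{H}. There we obtain
\eqref{main1} with any smaller exponent in place of $\alpha$.

The proof needs no second basis, no rearrangement operators and no
unconditionality of wavelet bases. Its tools are the theorems of Plancherel,
Hardy--Littlewood and Riesz--Thorin.

\paragraph{Sources.}
The idea of estimating each frequency twice, once by $u$ and once by $Ru$
through the primitive $e_Q$, belongs to \cite{Mu,LMM,MM}. Bounding coefficients
by averages of Littlewood--Paley pieces is the method of Frazier and Jawerth
\cite{FJ}. Section \ref{bil} combines Stein's proof of the $g$-function
inequality for $p\le2$ \cite[Chapter IV, \S2]{St} with the Carleson measure
argument of Coifman, Meyer and Stein \cite{CMS}. Bilinear estimates for Poisson
integrals at equal heights, with linear growth in $p$, were proved by
Dragi\v{c}evi\'c and Volberg \cite{DV}. Here the two heights differ, and we need
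a bound that is uniform as one of them decreases.

\section{The Main Results}

\begin{theor}\label{th1}
Let an admissible wavelet system be given and let $\ve_{i_0}=1$. Assume that
\eqref{H} holds or that $n\delta>\alpha$. Then for $1<p<\infty$ and
$u\in L^p(\bR^n)$,
\begin{equation}\label{J}
\|W^{(\ve)}u\|_p\le C(\alpha,\delta)\frac{p^2}{p-1}\,J(u),\qquad
J(u)=\int_0^1\min\Big\{\|u\|_p,\frac{\|R_{i_0}u\|_p}{\tau}\Big\}
\tau^{\alpha-1}d\tau .
\end{equation}
Consequently \eqref{main1} holds if $\alpha<1$, and \eqref{main2} holds if
$\alpha=1$.
\end{theor}

\paragraph{Remark.} The proof gives $C(\alpha,\delta)\le C\alpha^{-2}$ in all
three inequalities. Here $C$ depends on $n$, $\delta$, the constants in the
hypotheses and, if \eqref{H} is not assumed, a lower bound for
$n\delta-\alpha$. In particular the constants stay bounded as $\alpha\to1$ if
\eqref{H} holds or $n\delta>1$.

\medskip
The next theorem shows that the additional assumption cannot be dropped. It
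plays no part in the proof of Theorem \ref{th1}.

\begin{theor}\label{th2}
Let $n\ge2$, $0<n\delta<\alpha\le1$ and $\ve=(1,1,0,\dots,0)$. There are
$0<\theta<\alpha$ and an admissible wavelet system with exponents
$\alpha,\delta$ such that for every $1<p<\infty$,
$$\sup_{u}\frac{\|W^{(\ve)}u\|_p}{\|u\|_p^{1-\theta}\|R_1u\|_p^{\theta}}=\infty .$$
\end{theor}

Each of \eqref{main1} and \eqref{main2} would make this supremum finite.

\subsubsection*{The Outline of the Proof.}
We may assume $i_0=1$. Put $p'=p/(p-1)$, so that $p^2/(p-1)=pp'$. For a
parameter $0<\eta\le1/4$ let
$$w(x)=(1+|x|)^{-n-\eta},\qquad \omega_Q(x)=w\Big(\frac{x-x_Q}{s(Q)}\Big),$$
$$[f]_Q=\sup_{x\ne y}\frac{s(Q)^\alpha\,|f(x)-f(y)|}
{|x-y|^\alpha\,(\omega_Q(x)+\omega_Q(y))}.$$
For $1\le\lambda\le\infty$ we call $f$ a \emph{$(Q,\lambda)$-molecule} if
$f=\partial_1e$ with
$$|f|\le\omega_Q,\qquad [f]_Q\le1,\qquad |e|\le s(Q)\,\omega_Q,\qquad
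[e]_Q\le\lambda s(Q).$$
The last condition is void for $\lambda=\infty$. The whole analysis is
contained in the following estimate, which involves no orthogonality.

\begin{theor}\label{th3}
Let $1\le\lambda<\infty$. For each $Q\in\cS$ let $f_Q$ be a
$(Q,\lambda)$-molecule and $g_Q$ a $(Q,\infty)$-molecule. Then for
$u\in L^2\cap L^p$ and $v\in L^2\cap L^{p'}$,
$$\sum_{Q\in\cS}|\la u,f_Q\ra|\,|\la v,g_Q\ra|\,|Q|^{-1}
\le \frac{C(n,\eta)}{\alpha}\,pp'\,\lambda^\alpha J(u)\,\|v\|_{p'} .$$
\end{theor}

\subsubsection*{The Proof of Theorem \ref{th1}.}
Write $\vp_Q=\vp_Q^{(\ve)}$. If $\eta\le n\delta$, then by \eqref{adm} a fixed
multiple of $\vp_Q$ is a $(Q,\infty)$-molecule. (For $|x-y|>s(Q)$ the bound
defining $[f]_Q$ follows from the bound on $|f|$.)

If \eqref{H} holds, take $\eta=\min\{1/4,n\delta\}$. Then a fixed multiple of
$\vp_Q$ is even a $(Q,1)$-molecule, and we apply Theorem \ref{th3} with
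$\lambda=1$.

If $n\delta>\alpha$, take $\eta=\min\{1/4,(n\delta-\alpha)/2\}$. Lemma
\ref{split} below writes $\vp_Q$ as
$C\sum_{m\ge0}2^{-m(n\delta-\eta)}f_{Q,m}$ with $(Q,2^m)$-molecules $f_{Q,m}$.
We apply Theorem \ref{th3} for each $m$ and sum, using $n\delta-\eta>\alpha$.

In both cases we obtain
$|\la W^{(\ve)}u,v\ra|\le C\alpha^{-1}pp'J(u)\|v\|_{p'}$. This proves \eqref{J}
for $u\in L^2\cap L^p$. Since $J(u)\le\|u\|_p/\alpha$ and $J$ is continuous on
$L^p$, the operator $W^{(\ve)}$ and the estimate extend to $L^p$.

If $R_1u=0$, then $W^{(\ve)}u=0$ by \eqref{J}. Otherwise put
$\rho=\|R_1\|_p\|u\|_p/\|R_1u\|_p\ge1$ and split the integral at $\tau=1/\rho$:
$$J(u)\le\frac{\rho^{-\alpha}}{\alpha}\|u\|_p
+\|R_1u\|_p\int_{1/\rho}^1\tau^{\alpha-2}d\tau .$$
For $\alpha=1$ the last integral is $\log\rho$, which gives \eqref{main2}. For
$\alpha<1$ it is $(\rho^{1-\alpha}-1)/(1-\alpha)$, which gives \eqref{main1}
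because $2^{1-\alpha}-1\le1-\alpha$. \qed

\paragraph{The organization of the paper:} Section \ref{point} contains the
point-wise estimates and Section \ref{bil} the bilinear inequality. Together
they give Theorem \ref{th3} in Section \ref{sec3}. The example is constructed
in Section \ref{ex}.

\section{Wavelets and the Poisson Kernel}\label{point}

For a kernel $\Psi$ put $\Psi_t(x)=t^{-n}\Psi(x/t)$. We use repeatedly that
\begin{equation}\label{conv}
w_t*w_s\le Cw_{\max\{s,t\}}\le C(1+t/s)^\eta\, w_s .
\end{equation}
Both inequalities follow from $w_t(x)=t^\eta(t+|x|)^{-n-\eta}$. For the first,
note that in the convolution integral $|y|\ge|x|/2$ or $|x-y|\ge|x|/2$.

Let $P_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, whose multiplier
is $e^{-t|\xi|}$. With $\nabla$ denoting the gradient in $x$, define
$$\Theta_tu=t\nabla P_t*u,\qquad
S_\tau u(x,s)=\big(w_s*|\Theta_{\tau s}u|\big)(x).$$
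Plancherel's theorem gives
\begin{equation}\label{cald}
\la u,f\ra=4\int_0^\infty\la\Theta_tu,\Theta_tf\ra\frac{dt}t,\qquad u,f\in L^2 .
\end{equation}
The boxes $\widehat Q=Q\times[s(Q),2s(Q))$, $Q\in\cS$, tile the upper half
space, and $\widehat Q$ has measure $|Q|\log2$ with respect to $dx\,ds/s$.

\subsection{Point-wise estimates for the coefficients.}
Put
$$\kappa(\tau)=\begin{cases}\tau^\alpha,&\tau\le1,\\ \tau^{\eta-1},&\tau>1,\end{cases}
\qquad\qquad
\mu(\tau)=\begin{cases}\lambda/\tau,&\tau\le1,\\ 1,&\tau>1.\end{cases}$$

\begin{lemma}\label{coef}
Let $f$ be a $(Q,\lambda)$-molecule, $u\in L^2$ and $(x,s)\in\widehat Q$. Then
$$|\la u,f\ra|\le C|Q|\int_0^\infty\kappa(\tau)
\min\big\{S_\tau u(x,s),\ \mu(\tau)\,S_\tau(R_1u)(x,s)\big\}\frac{d\tau}\tau .$$
For $\lambda=\infty$ the second entry of the minimum is omitted.
\end{lemma}

\begin{proof}
After a translation and a dilation we have $(x,s)=(0,1)$, and $\omega_Q$ is
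comparable to $w$. Consider the kernels
$$\Psi^0=\nabla P_1,\qquad \Psi^1=\partial_1\nabla P_1,\qquad
\Psi^2=-\partial_t\nabla P_t\big|_{t=1}.$$
They have integral zero and are bounded by $C(1+|y|)^{-n-2}$. Since
$f=\partial_1e$, a comparison of Fourier transforms shows that
\begin{equation}\label{CR}
\Theta_\tau f=\Psi^0_\tau*f=\tau^{-1}\Psi^1_\tau*e,\qquad
\la\Theta_\tau u,\Theta_\tau f\ra
=\la\Theta_\tau R_1u,\ \tau^{-1}\Psi^2_\tau*e\ra .
\end{equation}
Let $\Psi$ be one of the three kernels and let $F$ be $f$ or $e$. For $\tau>1$,
\eqref{conv} gives $|\Psi_\tau*F|\le C\tau^\eta w$. For $\tau\le1$ we use
$\int\Psi=0$, the bound $|z|^\alpha|\Psi_\tau(z)|\le C\tau^\alpha w_\tau(z)$ and
\eqref{conv}:
\begin{align*}
|\Psi_\tau*F(y)|&\le\int|\Psi_\tau(z)|\,|F(y-z)-F(y)|\,dz\\
&\le C[F]_Q\,\tau^\alpha\int w_\tau(z)\big(w(y-z)+w(y)\big)dz
\le C[F]_Q\,\tau^\alpha w(y).
\end{align*}
Hence, for all $\tau>0$,
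$$|\Theta_\tau f|\le C\kappa(\tau)w,\qquad
|\tau^{-1}\Psi^2_\tau*e|\le C\kappa(\tau)\mu(\tau)w .$$
As $S_\tau u(0,1)=\int w\,|\Theta_\tau u|$, the lemma follows from \eqref{cald}
and \eqref{CR}.
\end{proof}

\subsection{Splitting a wavelet into molecules.}
The following lemma is needed only when \eqref{H} is not assumed.

\begin{lemma}\label{split}
Let $\ve_1=1$ and $\eta\le n\delta$. Then
$\vp_Q^{(\ve)}=C\sum_{m\ge0}2^{-m(n\delta-\eta)}f_{Q,m}$ in $L^2$, where
$f_{Q,m}$ is a $(Q,2^m)$-molecule.
\end{lemma}

\begin{proof}
Rescale so that $x_Q=0$ and $s(Q)=1$. Put $\vp=\vp_Q^{(\ve)}$, $e=\bE_1\vp$ and
$N=n(1+\delta)$. By \eqref{adm3}, $\vp$ has integral zero on every line in the
direction $x_1$. So $e$ can be computed by integrating from either end of the
line. Choose the half-line that starts at $x$ and leads away from the
hyperplane $x_1=0$. Then \eqref{adm2} gives, for $|h|\le1$,
\begin{equation}\label{loss}
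|e(x+h)-e(x)|\le C|h|^\alpha\int_0^\infty(1+|x|+r)^{-N}dr
\le C|h|^\alpha(1+|x|)^{1-N}.
\end{equation}
Take a smooth partition of unity $1=\sum_{m\ge0}\chi_m$, where $\chi_m$ is
supported in $2^{m-1}\le1+|x|\le2^{m+2}$ and $|\nabla^k\chi_m|\le C2^{-km}$ for
$k\le2$. Then $\vp=\sum_m\partial_1(\chi_me)$. Within distance one of the
support of $\chi_m$ we have $(1+|x|)^{-N}\le Cc_mw(x)$, where
$c_m=2^{-m(n\delta-\eta)}$. By \eqref{adm3} and \eqref{loss},
$$|\chi_me|\le Cc_mw,\qquad [\chi_me]_Q\le C2^mc_m .$$
In $\partial_1(\chi_me)=\chi_m\vp+e\,\partial_1\chi_m$ the factor
$\partial_1\chi_m$ makes up for the loss of $2^m$, so that
$$|\partial_1(\chi_me)|\le Cc_mw,\qquad[\partial_1(\chi_me)]_Q\le Cc_m .$$
Put $f_{Q,m}=(Cc_m)^{-1}\partial_1(\chi_me)$.
\end{proof}

\section{A Bilinear Estimate}\label{bil}

Double integrals are taken over the upper half space. We write $M$ for the
Hardy--Littlewood maximal operator and recall that $\|M\|_p\le C_np'$.

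\begin{prop}\label{prop}
For $1<p<\infty$, $\tau,\sigma>0$, $f\in L^p$ and $g\in L^{p'}$,
$$\iint S_\tau f\cdot S_\sigma g\,\frac{dx\,ds}s
\le C(n,\eta)\,pp'\,(1+\tau)^\eta(1+\sigma)^\eta\,\|f\|_p\|g\|_{p'} .$$
\end{prop}

\begin{proof}
It suffices to treat $p\le4/3$. Indeed, $p\ge4$ then follows by symmetry. The
left hand side is the supremum of the moduli of the bilinear forms obtained on
replacing $|\Theta_{\tau s}f|$ and $|\Theta_{\sigma s}g|$ by
$a\cdot\Theta_{\tau s}f$ and $b\cdot\Theta_{\sigma s}g$, where $a,b$ are vector
fields on the half space with $|a|,|b|\le1$. So the Riesz--Thorin theorem
covers $4/3<p<4$. By sublinearity we may also assume $f\ge0$, $f\ne0$.

\emph{Step 1: the function $f$.} Put $U(y,t)=P_t*f(y)>0$ and
$I(t)=\int U(y,t)^pdy$. The function $I$ decreases and $0\le I\le\|f\|_p^p$.
The derivatives of $P_t$ in $(y,t)$ of order $k\le2$ are bounded by
$Ct^{-k}P_t$, so those of $U^p$ are bounded by $Ct^{-k}U^p$. We may therefore
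differentiate under the integral, and $\int\Delta_yU^p\,dy=0$. Since $U$ is
harmonic,
$$I''(t)=\int\Delta_{y,t}U^p\,dy=p(p-1)\int U^{p-2}|\nabla_{y,t}U|^2dy .$$
Now $\int_{t_0}^{t_1}(t-t_0)I''\,dt=(t_1-t_0)I'(t_1)-I(t_1)+I(t_0)\le\|f\|_p^p$.
Letting $t_0\to0$ and $t_1\to\infty$, we get
\begin{equation}\label{green}
\iint U^{p-2}|\Theta_tf|^2\,\frac{dy\,dt}t\le\frac{\|f\|_p^p}{p-1}.
\end{equation}
Write $U^t=U(\cdot,t)$ and
$H(\cdot,s)=w_s*\big((U^{\tau s})^{p-2}|\Theta_{\tau s}f|^2\big)$. The
inequalities of Cauchy--Schwarz and Jensen give
$$(S_\tau f)^2\le H\cdot\big(w_s*(U^{\tau s})^{2-p}\big)
\le CH\cdot(w_s*U^{\tau s})^{2-p}.$$
By \eqref{conv} and $P_t\le Cw_t$ we have $w_s*U^{\tau s}\le Cw_r*f$ with
$r=\max\{s,\tau s\}\ge s$. On $\widehat Q$ this is at most $C\inf_QMf$. Put
$$h=(Mf)^{2-p},\qquad d\nu=(S_\sigma g)^2\,\frac{dx\,ds}s .$$
Then \eqref{green} and the Cauchy--Schwarz inequality yield
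\begin{equation}\label{step1}
\Big(\iint S_\tau f\cdot S_\sigma g\,\frac{dx\,ds}s\Big)^2
\le\frac{C\|f\|_p^p}{p-1}\sum_{Q\in\cS}\nu(\widehat Q)\inf_Qh .
\end{equation}

\emph{Step 2: the function $g$.} We claim that for every $K\in\cS$,
\begin{equation}\label{carl}
\sum_{Q\subseteq K}\nu(\widehat Q)=\nu\big(K\times(0,2s(K))\big)
\le C(1+\sigma)^{2\eta}\,|K|\inf_KM(|g|^2).
\end{equation}
Let $g_1=g1_{3K}$ and $g_2=g-g_1$. By Young's inequality and \eqref{cald},
$$\iint(S_\sigma g_1)^2\,\frac{dx\,ds}s\le C\|g_1\|_2^2\le C|K|\inf_KM(|g|^2).$$
For $x\in K$, \eqref{conv} gives
$$S_\sigma g_2(x,s)\le C(1+\sigma)^\eta\,(w_s*|g_2|)(x)
\le C(1+\sigma)^\eta\Big(\frac s{s(K)}\Big)^\eta\inf_KMg .$$
Squaring, integrating and using $(Mg)^2\le M(|g|^2)$ proves \eqref{carl}.

\emph{Step 3: summation.} For $\beta>0$ the set $\{h>\beta\}$ has finite
measure. Apply \eqref{carl} to its maximal dyadic cubes and integrate in
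$\beta$:
$$\sum_{Q}\nu(\widehat Q)\inf_Qh
\le\int_0^\infty\sum_{Q\subseteq\{h>\beta\}}\nu(\widehat Q)\,d\beta
\le C(1+\sigma)^{2\eta}\int h\,M(|g|^2).$$
The exponents $p/(2-p)$ and $p'/2$ are conjugate, and $p'/2\ge2$. Hence
$$\int h\,M(|g|^2)\le\|Mf\|_p^{2-p}\,\|M(|g|^2)\|_{p'/2}
\le\frac C{p-1}\|f\|_p^{2-p}\|g\|_{p'}^2 .$$
Insert this into \eqref{step1} and take the square root.
\end{proof}

\paragraph{Remark.} The three steps serve only to obtain the constant $pp'$.
With an unspecified $C_p$ the proposition is immediate from classical results.
One bounds $S_\tau f(\cdot,s)$ by $CM(\Theta_{\tau s}f)$, and likewise for $g$.
Then one applies Cauchy--Schwarz in $s$, the Fefferman--Stein maximal
inequality \cite{FS} and the $g$-function inequality \cite{St}.

\section{Proof of Theorem \ref{th3}.}\label{sec3}

Apply Lemma \ref{coef} to $\la u,f_Q\ra$ and to $\la v,g_Q\ra$ at the same
point $(x,s)\in\widehat Q$. Multiply the two estimates, average over
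$\widehat Q$ and sum over $Q$. The sum in Theorem \ref{th3} is then at most
$$C\int_0^\infty\!\!\int_0^\infty\kappa(\tau)\kappa(\sigma)
\left[\iint\min\{S_\tau u,\ \mu(\tau)S_\tau(R_1u)\}\,S_\sigma v\,
\frac{dx\,ds}s\right]\frac{d\tau}\tau\frac{d\sigma}\sigma .$$
Proposition \ref{prop}, applied to either entry of the minimum, bounds this by
$$Cpp'\|v\|_{p'}\int_0^\infty\kappa(\sigma)(1+\sigma)^\eta\frac{d\sigma}\sigma
\int_0^\infty\kappa(\tau)(1+\tau)^\eta
\min\{\|u\|_p,\ \mu(\tau)\|R_1u\|_p\}\frac{d\tau}\tau .$$
Since $\eta\le1/4$, the first integral is at most $C/\alpha$. In the second,
the range $\tau>1$ contributes at most $C\min\{\|u\|_p,\|R_1u\|_p\}\le CJ(u)$.
The range $\tau\le1$ contributes at most $C\lambda^\alpha J(u)$, as one sees by
substituting $\lambda\tau$ for $\tau$. \qed

\section{Proof of Theorem \ref{th2}.}\label{ex}

We modify a compactly supported basis by plane rotations. Some of the new
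wavelets acquire a faint tail that oscillates rapidly in $x_2$ and very slowly
in $x_1$. The Riesz transform $R_1$ nearly annihilates such a tail.

Put $\gamma=n\delta$. Since $\gamma<\alpha$, we have
$\alpha(1+\gamma)/(1+\alpha)<\alpha$. So we can fix $\theta<\alpha<a$ with
\begin{equation}\label{a}
a(1+\gamma)<\theta(1+a).
\end{equation}

By Daubechies \cite{Da} there are a real scaling function $\psi^0$ and an
associated orthonormal wavelet $\psi^1$, both in $C^1_c(\bR)$, with
$\sum_{j\in\bZ}\psi^0(t-j)=1$ and $\int\psi^1=0$. The tensor products
$$\psi_K^{(\beta)}(x)=\prod_{i=1}^n\psi^{\beta_i}(2^kx_i-j_i),\qquad
K=2^{-k}(j+[0,1)^n),\quad\beta\in\cA,$$
form an admissible system for all exponents. From now on
$\beta=(0,1,0,\dots,0)$. Constants do not depend on the integer $m$ chosen next.

\subsubsection*{The rotations.}
Let $m$ be large and let $L$ be the power of two with $2^{am-1}<L\le2^{am}$.
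Let $\Omega$ be a dyadic cube of side $L$. After an integer translation,
$\Omega=[0,L)^n$. For $0\le k\le m$ let $\cD_k$ consist of its dyadic subcubes
of side $2^{-k}$. For $K\in\cD_k$ put $h_K=\pm\psi_K^{(\beta)}$, with the
following signs. If $k<m$, the sign is $(-1)^{j_1}$. If $k=m$, it is $+$ in the
half $x_1<L/2$ of $\Omega$ and $-$ in the other half. The functions
$$f=\sum_{Q\in\cD_0}\psi_Q^{(\ve)},\qquad g_k=\sum_{K\in\cD_k}h_K\quad(0\le k\le m)$$
are pairwise orthogonal and have $L^2$ norm $L^{n/2}$.

For orthogonal $y,z$ of equal norm and $0<r<1$, let $\mathrm{Rot}(y,z;r)$ be the
rotation of their span that maps $y$ to $\sqrt{1-r^2}\,y+rz$. It is extended by
the identity on the orthogonal complement. Let $h_K'$ be the sum of the
$h_{K'}$ over the children $K'$ of $K$, and put
$$U_k=\prod_{K\in\cD_k}\mathrm{Rot}(h_K,h_K';2^{-a}),\qquad
U=U_{m-1}\cdots U_0,\qquad V=\mathrm{Rot}(f,g_0;L^{-\gamma}).$$
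The factors of $U_k$ act in mutually orthogonal planes. The new wavelets are
the images of the old ones under the unitary operator $UV$. Only the
$\psi_K^{(\beta)}$ with $K\in\bigcup_k\cD_k$ and the $\psi_Q^{(\ve)}$ with
$Q\in\cD_0$ are changed.

\subsubsection*{Admissibility.}
For $K\in\cD_k$, induction gives
\begin{equation}\label{chain}
U_{m-1}\cdots U_k\,h_K=\sum_{l=k}^mc_l\,2^{-a(l-k)}
\sum_{K'\in\cD_l,\ K'\subseteq K}h_{K'},
\end{equation}
where $c_l=\sqrt{1-2^{-2a}}$ for $l<m$ and $c_m=1$. The inner sum is bounded by
$C$ and has $\alpha$-H\"older constant at most $C2^{l\alpha}$. Its image under
$\bE_2$ is bounded by $C2^{-l}$. Both vanish outside $C\cdot K$. As $a>\alpha$,
the function \eqref{chain} satisfies \eqref{adm} for the cube $K$ and the
direction $\beta$.

The same holds for $Uh_K$. Indeed, $U_0,\dots,U_{k-2}$ fix $h_K$. The operator
$U_{k-1}$ maps $h_K$ to a combination, with bounded coefficients, of the
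functions $h$ attached to the parent of $K$ and to its children. The later
$U_l$ fix the first of these and act on the others by \eqref{chain}.

It remains to account for $V$. By \eqref{chain},
$$G:=Ug_0=\sum_{l=0}^mc_l2^{-al}g_l,\qquad\text{and}\qquad Uf=f .$$
The functions $f$ and $G$ are bounded and $\alpha$-H\"older with bounded
constants. Moreover $\bE_1f$, $\bE_2f$, $\bE_1G$ and $\bE_2G$ are bounded, and
all these functions vanish outside $C\cdot\Omega$. Only $\bE_1G$ needs an
argument. The signs in each row of $\cD_l$ in the direction $x_1$ sum to zero,
which gives the support. For $l<m$ the signs alternate, and pairing neighbors
gives $|\bE_1g_l|\le C$. For $l=m$ we have
$2^{-am}|\bE_1g_m|\le C2^{-am}L\le C$.

The only wavelets moved by $V$ are $y=\psi_Q^{(\ve)}$ and $y=\psi_Q^{(\beta)}$
with $Q\in\cD_0$. Their projections onto the span of $f$ and $g_0$ are
$L^{-n}f$ and $\pm L^{-n}g_0$. Hence
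$$UVy=Uy+b_1f+b_2G,\qquad |b_1|,|b_2|\le L^{-n-\gamma}.$$
On $C\cdot\Omega$ we have $L^{-n-\gamma}\le CD_Q(x)$. So the new system
satisfies \eqref{adm} with constants independent of $m$.

\subsubsection*{The test function.}
Let $b(t)=\sin(2\pi t)1_{[0,1]}(t)$ and
$$u=\sum_{K\in\cD_m}b\Big(\frac{j_1}{2^mL}\Big)\psi_K^{(\beta)} .$$
Then $\|u\|_p\le CL^{n/p}$ and $\la u,g_m\ra\ge cL^n$, and $u$ is orthogonal to
$f,g_0,\dots,g_{m-1}$. The function
$$z=UVf=\sqrt{1-L^{-2\gamma}}\,f+L^{-\gamma}G$$
is a finite sum of new wavelets of direction $\ve$, and
$\|z\|_{p'}\le CL^{n/p'}$. Therefore
$\la W^{(\ve)}u,z\ra=\la u,z\ra\ge cL^{n-\gamma}2^{-am}$, and
\begin{equation}\label{low}
\|W^{(\ve)}u\|_p\ge cL^{n/p}\,2^{-ma(1+\gamma)} .
\end{equation}

Next put $v=\bE_2u\in C^1_c(\bR^n)$. Then $R_1u=R_1\partial_2v=R_2\partial_1v$.
We can write $v(x)=A(2^mx_1)B(x_2,\dots,x_n)$ with
$$A(t)=\sum_{j\in\bZ}b\Big(\frac j{2^mL}\Big)\psi^0(t-j),\qquad |B|\le C2^{-m}.$$
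Since $b$ is Lipschitz and $\sum_j(\psi^0)'(t-j)=0$, we have
$|A'|\le C(2^mL)^{-1}$. Thus $|\partial_1v|\le C2^{-m}L^{-1}$. As $v$ vanishes
outside $C\cdot\Omega$,
\begin{equation}\label{up}
\|R_1u\|_p\le C_pL^{n/p}\,2^{-m(1+a)} .
\end{equation}
By \eqref{low} and \eqref{up}, the quotient in Theorem \ref{th2} is at least
$c_p2^{m(\theta(1+a)-a(1+\gamma))}$. By \eqref{a} this tends to infinity with
$m$.

Finally, choose pairwise disjoint cubes $\Omega=\Omega_m$, one for each large
$m$. The corresponding constructions rotate disjoint finite sets of basis
vectors, so they can be carried out simultaneously. The result is a single
admissible system for which \eqref{low} and \eqref{up} hold for all large $m$.
\qed

\begin{thebibliography}{99}

\bibitem{CMS} R.~R. Coifman, Y. Meyer and E.~M. Stein.
Some new function spaces and their applications to harmonic analysis.
\emph{J. Funct. Anal.} 62 (1985), 304--335.

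\bibitem{Da} I. Daubechies.
Orthonormal bases of compactly supported wavelets.
\emph{Comm. Pure Appl. Math.} 41 (1988), 909--996.

\bibitem{DV} O. Dragi\v{c}evi\'c and A. Volberg.
Bellman functions and dimensionless estimates of Littlewood--Paley type.
\emph{J. Operator Theory} 56 (2006), 167--198.

\bibitem{FS} C. Fefferman and E.~M. Stein.
Some maximal inequalities.
\emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem{FJ} M. Frazier and B. Jawerth.
A discrete transform and decompositions of distribution spaces.
\emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{Le} R. Lechner.
An interpolatory estimate for the UMD-valued directional Haar projection.
arXiv:0902.3597.

\bibitem{LMM} J. Lee, P.~F.~X. M\"uller and S. M\"uller.
Compensated compactness, separately convex functions and interpolatory
estimates between Riesz transforms and Haar projections.
\emph{Comm. Partial Differential Equations} 36 (2011), 547--601.
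arXiv:0902.2102.

\bibitem{MM} P.~F.~X. M\"uller and S. M\"uller.
Interpolatory estimates, Riesz transforms and wavelet projections.
\emph{Rev. Mat. Iberoam.} 32 (2016), 1137--1162. arXiv:1409.2143.

\bibitem{Mu} S. M\"uller.
Rank-one convexity implies quasiconvexity on diagonal matrices.
\emph{Internat. Math. Res. Notices} 1999, no. 20, 1087--1095.

\bibitem{St} E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions.}
Princeton University Press, 1970.

\end{thebibliography}

\noindent
{\bf AMS Subject classification: 42B25, 42C40, 42B20}

\end{document}
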